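\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wH}{\widetilde{H}}

\title{Depth and restriction in equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

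\begin{document}

\begin{abstract}
Let $V$ be an elementary abelian $2$-group and $X$ a finite $V$-CW complex. We determine all the functions $W \mapsto \depth H_W^*(X)$ that occur on the set of subgroups of $V$. Apart from the trivial bounds, the only constraint is that maximal depth passes to subgroups. In particular, depth can increase on restriction to a subgroup, contrary to an inequality asserted by Bourguiba and Zarati. The constructions work at every prime, and the inequality also fails for smooth actions on closed manifolds. At odd primes we show that even maximal depth need not pass to subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $V$ be an elementary abelian $p$-group acting on a finite CW complex $X$. Quillen \cite{Quillen} proved that the mod $p$ Borel cohomology $H_V^*(X)$ is a finitely generated module over the group cohomology $H_V^*$, and that its Krull dimension is the largest rank of an isotropy group. Consequently the dimension can only go down when the action is restricted to a subgroup $W \le V$.

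There is no such description of the depth, but several general results are known. Duflot \cite{Duflot} showed that it is at least the rank of the subgroup acting trivially on $X$. Bourguiba and Zarati \cite{BZ97} showed that it can be computed using Dickson invariants, and Notbohm \cite{Notbohm} showed that it cannot decrease on passing to a component of Lannes' $T$-functor. These results leave open how depth behaves under restriction. The natural guess, by analogy with dimension, is that
\begin{equation}\label{eq:BZ}
\depth H_W^*(X) \le \depth H_V^*(X) \qquad \text{for all } W \le V.
\end{equation}
This holds when $H_V^*(X)$ is a free $H_V^*$-module. For $p=2$ the problem goes back to work of Bourguiba, Hammouda, and Zarati \cite{BHZ}, and \eqref{eq:BZ} is stated for all finite $V$-CW complexes as the main theorem of the preprint \cite{BZ22}.

We show that \eqref{eq:BZ} is false. Our smallest counterexample is an action of the Klein four group on two $2$-spheres glued along their poles. It can be checked in a few lines, see \Cref{ex:klein}. One can then ask what relations do hold between the depths for the different subgroups. Our first main theorem answers this completely at the prime $2$.

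\begin{thm*}[\Cref{thm:main}]
Let $V$ be an elementary abelian $2$-group, and let $d$ be an integer valued function on the set of subgroups of $V$. There is a non-empty finite $V$-CW complex $X$ with $\depth H_W^*(X) = d(W)$ for all $W \le V$ if and only if the following hold:
\begin{enumerate}
\item $0 \le d(W) \le \rank(W)$ for all $W$.
\item If $d(W) = \rank(W)$, then $d(U) = \rank(U)$ for all $U \le W$.
\end{enumerate}
When $V$ is an elementary abelian $p$-group with $p$ odd, these conditions are still sufficient.
\end{thm*}

Thus, unless $H_V^*(X)$ is free, its depth gives no information about the depth for a proper subgroup (\Cref{cor:pairs}). The proof uses mapping cones of maps between wedges of representation spheres. Their cohomology is computed by a matrix of Euler classes, which we choose so that it vanishes on subgroups not containing a given subgroup $U$, is injective on subgroups properly containing $U$, and produces an embedded prime of prescribed height on $U$ itself.

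The failure of \eqref{eq:BZ} is not caused by singularities of $X$, as our second main theorem shows.

\begin{thm*}[\Cref{thm:manifold}]
Let $V$ be an elementary abelian $p$-group, for any prime $p$. Suppose that $0 \le d(W) \le \rank(W)$ for all $W \le V$, and that $W \mapsto \rank(W) - d(W)$ is non-decreasing. Then there is a closed connected orientable smooth $V$-manifold $M$ with $\depth H_W^*(M) = d(W)$ for all $W \le V$.
\end{thm*}

For example, if $V \ne 1$ there is such a manifold for which $H_V^*(M)$ has depth zero, while $H_W^*(M)$ is free for every proper subgroup $W$. Spaces built from orbits and representation spheres have been used before to produce non-free equivariant cohomology, notably by Allday \cite{Allday} and by Franz and Puppe \cite{FranzPuppe}; see also \cite{AFP}. Our constructions are in the same spirit. The additional point is that we control all subgroups at once.

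We do not obtain necessary and sufficient conditions at odd primes, or for manifolds. Indeed, \Cref{ex:odd} shows that condition (2) of the first theorem is not necessary when $p$ is odd, and \Cref{ex:torus} shows that the monotonicity in the second theorem is not necessary.

\subsection*{Organization}
\Cref{sec:prelim} collects the facts we need about depth and Euler classes. The two theorems are proved in \Cref{sec:restriction}, and \Cref{sec:examples} contains explicit examples.

\section{Depth of equivariant cohomology}\label{sec:prelim}
Throughout, $p$ is a prime, $V$ is an elementary abelian $p$-group, and cohomology has coefficients in $\F_p$. A \emph{$V$-complex} is a non-empty space of the $V$-homotopy type of a finite $V$-CW complex. For $W \le V$ we write $H_W^*(X) = H^*(EW \times_W X)$ and $H_W^* = H^*(BW)$.

\subsection{Depth and projective dimension}
A character $\chi \in W^* = \Hom(W,S^1)$ defines a complex line $L_\chi$ with first Chern class $c(\chi) \in H_W^2$. The map $c$ is additive and injective. Its image generates a polynomial subalgebra $P_W \subseteq H_W^*$ on $\rank(W)$ generators, and $H_W^*$ is a finitely generated free $P_W$-module. Restriction to $W$ maps $P_V$ onto $P_W$.

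If $X$ is a $V$-complex, then $H_W^*(X)$ is a non-zero finitely generated $P_W$-module. Depth is unchanged under finite ring extensions, so we may compute $\depth H_W^*(X)$ over $P_W$ instead of $H_W^*$. We write $\pd$ for projective dimension over $P_W$.

\begin{defn}
The \emph{defect} of a $V$-complex $X$ at $W \le V$ is
\[
\delta_X(W) = \rank(W) - \depth H_W^*(X).
\]
\end{defn}

By the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH} we have $\delta_X(W) = \pd H_W^*(X)$. We will use the usual estimates for a short exact sequence $0 \to N' \to N \to N'' \to 0$, namely
\[
\pd N \le \max(\pd N', \pd N'') \quad \text{and} \quad \pd N'' \le \max(\pd N, \pd N' + 1).
\]
As a $P_W$-module, $H_W^* \otimes_{P_W} N$ is a finite direct sum of shifted copies of $N$. It therefore has the same projective dimension as $N$.

\begin{lem}\label{lem:algebra}
Let $P = P_W$, and let $x_1,\ldots,x_d \in P^2$ be linearly independent, with $d \ge 1$.
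\begin{enumerate}
\item If a finitely generated graded $P$-module $N$ has a non-zero element annihilated by $x_1,\ldots,x_d$, then $\pd N \ge d$.
\item Let $e \in P$ be non-zero and homogeneous, and let $I = (ex_1,\ldots,ex_d)$. Then $\pd P/I = d$, and the class of $e$ in $P/I$ is non-zero and annihilated by $x_1,\ldots,x_d$. The kernel of any surjection from a finitely generated free module onto $I$ has projective dimension at most $\max(d-2,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the module $N$ has an associated prime $\mathfrak p$ containing $x_1,\ldots,x_d$. By \cite[Proposition 1.2.13]{BH},
\[
\depth N \le \dim P/\mathfrak p \le \rank(W) - d.
\]
For (2), multiplication by $e$ identifies $(x_1,\ldots,x_d)$ with $I$. The Koszul complex then shows that $\pd I = d-1$, which gives the two upper bounds. The element $e$ does not lie in $I$ for degree reasons, so $\pd P/I \ge d$ by (1).
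\end{proof}

We recall Borel's criterion for freeness; see \cite[Section 3.10]{AP}. Here $b(X) = \sum_i \dim H^i(X)$.

\begin{prop}[Borel]\label{prop:borel}
If $X$ is a $W$-complex with $b(X^W) = b(X)$, then $H_W^*(X)$ is a free $H_W^*$-module. In particular, $\delta_X(W) = 0$.
\end{prop}

The next lemma is the one general constraint at the prime $2$. If $p=2$ and $U < W$ has index two, let $t \in H_W^1$ be the class with kernel $U$. The Gysin sequence of the corresponding double cover gives an exact sequence of $H_U^*$-modules
\begin{equation}\label{eq:gysin}
0 \to H_W^*(X)/t \to H_U^*(X) \to \ker\bigl(t \colon H_W^*(X) \to H_W^*(X)\bigr) \to 0.
\end{equation}

\begin{lem}\label{lem:necessary}
Let $p = 2$. If $\delta_X(W) = 0$, then $\delta_X(U) = 0$ for all $U \le W$.
\end{lem}
\begin{proof}
By induction we may assume that $U$ has index two. The module $H_W^*(X)$ has maximal depth over the polynomial ring $H_W^*$, so it is free. Hence $t$ acts injectively, and \eqref{eq:gysin} shows that $H_U^*(X) \cong H_W^*(X)/t$ is free over $H_U^* = H_W^*/t$.
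\end{proof}

\subsection{Representation spheres and Euler classes}
For a complex representation $\alpha$ of $V$, let $S^\alpha$ be its one-point compactification, based at $\infty$. The module $\wH_W^*(S^\alpha)$ is free over $H_W^*$ on the Thom class $u_\alpha$. The inclusion $S^\alpha \to S^{\alpha \oplus \beta}$ pulls $u_{\alpha \oplus \beta}$ back to $e(\beta) u_\alpha$, where
\[
e\Bigl(\bigoplus_i L_{\chi_i}\Bigr) = \prod_i c(\chi_i) \in P_V.
\]
Since $P_W$ is a domain, the restriction of $e(\beta)$ to $W$ is non-zero if and only if $\beta^W = 0$. We usually omit restriction maps from the notation.

\begin{defn}
For $U \le V$, let $\rho_U$ be the sum of the lines $L_\chi$ over all $\chi \in V^*$ that are non-trivial on $U$. We write $e_U = e(\rho_U)$.
\end{defn}

\begin{lem}\label{lem:euler}
For $W \le V$, the following are equivalent: $U \le W$; $\rho_U^W = 0$; the restriction of $e_U$ to $W$ is non-zero.
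\end{lem}
\begin{proof}
We have $\rho_U^W \ne 0$ exactly when some character is trivial on $W$ and non-trivial on $U$. This happens exactly when $U \not\le W$.
\end{proof}

\section{Depth and restriction}\label{sec:restriction}
In this section we realize prescribed defects, first by finite complexes and then by closed manifolds. In both cases we begin with one building block for each subgroup.

\subsection{Cones on Euler classes}\label{sec:cones}
Fix a subgroup $U \le V$ and an integer $d$ with $1 \le d \le \rank(U)$. Choose characters $\chi_1,\ldots,\chi_d \in V^*$ whose restrictions to $U$ are linearly independent. Choose also a basis $\psi_1,\ldots,\psi_m$ for the characters of $V$ that are trivial on $U$. We write
\[
x_i = c(\chi_i), \qquad w_j = c(\psi_j), \qquad \Psi = \bigoplus_{l} L_{\psi_l}, \qquad \Psi_j = \bigoplus_{l \ne j} L_{\psi_l}.
\]
For $1 \le i \le d$ and $1 \le j \le m$, consider the pointed $V$-spaces
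\[
Y_i = \Sigma S^{\Psi \oplus L_{\chi_i} \oplus \rho_U}, \qquad Z_0 = \Sigma S^{\Psi}, \qquad Z_{ij} = \Sigma S^{\Psi_j \oplus L_{\chi_i}},
\]
where $V$ acts trivially on the suspension coordinate. There are equivariant inclusions $Z_0 \subset Y_i$ and $Z_{ij} \subset Y_i$. We define
\[
f \colon Z_0 \vee \bigvee_{i,j} Z_{ij} \longrightarrow \bigvee_i Y_i
\]
as follows. On $Z_{ij}$ it is the inclusion into $Y_i$. On $Z_0$ it is the sum of the $d$ inclusions $Z_0 \subset Y_i$, formed by pinching the suspension coordinate. Let $B(U,d)$ be the mapping cone of $f$. It is a pointed $V$-complex.

\begin{prop}\label{prop:block}
For $W \le V$ we have
\[
\delta_{B(U,d)}(W) =
\begin{cases}
0 & \text{if } U \not\le W,\\
d & \text{if } W = U,\\
1 & \text{if } U < W.
\end{cases}
\]
\end{prop}
\begin{proof}
Write $B = B(U,d)$. Since $H_W^*(B) = H_W^* \oplus \wH_W^*(B)$, it suffices to compute $\pd \wH_W^*(B)$. Let $y_i$, $z_0$, and $z_{ij}$ denote the suspended Thom classes of $Y_i$, $Z_0$, and $Z_{ij}$. Then
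\begin{equation}\label{eq:matrix}
f^*(y_i) = e_U \Bigl( x_i z_0 + \sum_{j} w_j z_{ij} \Bigr).
\end{equation}
Let $\phi \colon P_W^{\oplus d} \to P_W^{\oplus (1+dm)}$ be the map of graded free modules given by this formula. Then $f^* = H_W^* \otimes_{P_W} \phi$. The long exact sequence of the cone therefore gives, up to shifts,
\begin{equation}\label{eq:cone}
0 \to H_W^* \otimes_{P_W} \coker \phi \to \wH_W^*(B) \to H_W^* \otimes_{P_W} \ker \phi \to 0.
\end{equation}

Suppose first that $U \not\le W$. Then $\phi = 0$ by \Cref{lem:euler}, so $\wH_W^*(B)$ is free.

Next suppose that $U < W$. Then $e_U \ne 0$ in $P_W$. Moreover, some $\psi_j$ is non-trivial on $W$, so $w_j \ne 0$ in $P_W$. The component of $\phi$ in the span of $z_{1j},\ldots,z_{dj}$ is $e_U w_j$ times the identity matrix, and hence $\phi$ is injective. Its entries have positive degree, so $\phi$ is a minimal free resolution of $\coker \phi$ of length one. By \eqref{eq:cone} we have $\pd \wH_W^*(B) = 1$.

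Finally suppose that $W = U$. Now $e_U \ne 0$, all the $w_j$ vanish, and $x_1,\ldots,x_d$ are linearly independent. Put $I = (e_U x_1,\ldots,e_U x_d)$. Then $\coker \phi$ is the direct sum of $P_U/I$ and a free module, and $\ker \phi$ is the kernel of a surjection from a free module onto $I$. By \Cref{lem:algebra}(2), both outer terms of \eqref{eq:cone} have projective dimension at most $d$. The left hand term contains the non-zero class $e_U z_0$, which is annihilated by $x_1,\ldots,x_d$. It follows from \Cref{lem:algebra}(1) that $\pd \wH_U^*(B) = d$.
\end{proof}

\subsection{The depth function of a finite complex}
We state the first main theorem in terms of the defect.

\begin{thm}\label{thm:main}
Let $\delta$ be an integer valued function on the subgroups of $V$, and consider the following conditions:
\begin{enumerate}
\item $0 \le \delta(W) \le \rank(W)$ for all $W \le V$.
\item If $\delta(W) = 0$, then $\delta(U) = 0$ for all $U \le W$.
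\end{enumerate}
If they hold, then $\delta = \delta_X$ for a connected $V$-complex $X$ with a fixed point. Conversely, if $p = 2$, then they hold for the defect of every $V$-complex.
\end{thm}
\begin{proof}
For the converse, (1) holds because depth lies between $0$ and $\dim P_W$, and (2) is \Cref{lem:necessary}.

Suppose that $\delta$ satisfies (1) and (2), and let
\[
X = \bigvee_{\delta(U) > 0} B(U,\delta(U)),
\]
where the empty wedge is a point. The reduced cohomology of a wedge is a direct sum, so $\delta_X(W)$ is the maximum of $0$ and the defects of the summands at $W$. We read these off from \Cref{prop:block}.

If $\delta(W) = 0$, then by (2) no summand is indexed by a subgroup of $W$. Hence $\delta_X(W) = 0$. If $\delta(W) > 0$, then the summand indexed by $W$ has defect $\delta(W)$, and every other summand has defect at most $1$. Hence $\delta_X(W) = \delta(W)$.
\end{proof}

\begin{cor}\label{cor:pairs}
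Let $W < V$ be a proper subgroup, and let $0 \le a < \rank(V)$ and $0 \le b \le \rank(W)$. Then there is a $V$-complex $X$ with $\depth H_V^*(X) = a$ and $\depth H_W^*(X) = b$.
\end{cor}
\begin{proof}
Set $\delta(V) = \rank(V) - a$ and $\delta(W) = \rank(W) - b$. Set $\delta(U) = 1$ for $W < U < V$, and $\delta(U) = 0$ for all remaining subgroups. The set of subgroups on which $\delta$ is positive is closed under passing to larger subgroups, so \Cref{thm:main} applies.
\end{proof}

\subsection{Closed manifolds}
To obtain manifolds we replace cones by equivariant $1$-handles. It is convenient to keep track of slightly more than the defect.

\begin{defn}
A $V$-complex $X$ has \emph{type $0$ at $W$} if $b(X^W) = b(X)$. For $d \ge 1$, it has \emph{type $d$ at $W$} if $\pd H_W^*(X) \le d$ and $H_W^*(X)$ contains a non-zero element annihilated by $d$ linearly independent elements of $P_W^2$.
\end{defn}

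If $X$ has type $d$ at $W$, then $\delta_X(W) = d$, by \Cref{lem:algebra,prop:borel}. For a complex representation $\beta$, the product $X \times S^\beta$ has the same type at $W$ as $X$. Indeed, taking the product doubles both $b(X)$ and $b(X^W)$, and replaces $H_W^*(X)$ by two shifted copies of itself.

Let $N$ be a closed oriented smooth $V$-manifold, not necessarily connected. Let $a \ne b$ be fixed points whose tangent representations are both isomorphic, as real representations, to a complex representation $\Omega$ with $\Omega^V \ne 0$. Identify disjoint invariant discs about $a$ and $b$ with the unit disc $D(\Omega)$, and form
\[
N^+ = N \cup \bigl(D(\Omega) \times [0,1]\bigr)
\]
by gluing the two ends to these discs. Up to $V$-homotopy, $N^+$ is obtained from $N$ by attaching an arc from $a$ to $b$, on which $V$ acts trivially. Removing the open disc times $[0,1]$ leaves a closed $V$-manifold $N' \subset N^+$, which has a standard smooth structure. One of the two identifications may be changed by the reflection in a vector of $\Omega^V$, so we can and do arrange that $N'$ is orientable.

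The components of the fixed sets $N^W$ and $(N')^W$ are orientable over $\F_p$. This is automatic for $p=2$, and for odd $p$ it holds because their normal bundles admit complex structures.

\begin{lem}\label{lem:handle}
Suppose that $a$ and $b$ lie in different components of $N^W$, and that $N^+$ has type $d \ge 1$ at $W$. Then $N'$ has type $d$ at $W$.
\end{lem}
\begin{proof}
The quotient $N^+/N'$ is $V$-homotopy equivalent to $S^\Omega$, so there is a long exact sequence
\[
\cdots \to \wH_W^*(S^\Omega) \xrightarrow{\ j\ } H_W^*(N^+) \to H_W^*(N') \to \cdots.
\]
We claim that $j$ is injective. Let $F$ be the component of $N^W$ containing $a$. Since $b \notin F$, the composite $F \subset N^+ \to S^\Omega$ is the collapse map $F \to S^{\Omega^W}$ followed by the inclusion. Therefore
\[
j(u_\Omega)|_F = \pm\, e(\Omega/\Omega^W) \otimes \mu \in H_W^* \otimes H^*(F),
\]
where $\mu \ne 0$ is a top class of $F$. The Euler class is a non-zero element of $P_W$, and hence a non-zero divisor in $H_W^*$. This proves the claim.

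It follows that $H_W^*(N')$ is the quotient of $H_W^*(N^+)$ by a free submodule. Its projective dimension is thus at most $\max(d,1) = d$. A free submodule contains no non-zero torsion elements, so the element in the definition of type $d$ has non-zero image in $H_W^*(N')$.
\end{proof}

\begin{lem}\label{lem:sum}
Suppose that $N = N_1 \sqcup N_2$ with $N_1$ and $N_2$ connected, and that $a \in N_1$ and $b \in N_2$. If $N_i$ has type $d_i$ at $W$, then the connected sum $N'$ has type $\max(d_1,d_2)$ at $W$.
\end{lem}
\begin{proof}
Here $N^+ \simeq N_1 \vee N_2$, so that
\[
H_W^*(N^+) \cong H_W^* \oplus \wH_W^*(N_1) \oplus \wH_W^*(N_2).
\]
If $\max(d_1,d_2) \ge 1$, then $N^+$ has this type at $W$, and \Cref{lem:handle} applies.

Suppose that $d_1 = d_2 = 0$. Forming the connected sum of two closed connected $\F_p$-orientable manifolds of positive dimension lowers the total Betti number by two. This applies to $N_1$ and $N_2$. It also applies to the components of $N^W$ through $a$ and $b$, which have dimension $\dim \Omega^W > 0$. Hence $b((N')^W) = b(N')$.
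\end{proof}

We now construct the building blocks. Let $U$, $d$, and $\chi_1,\ldots,\chi_d$ be as in \Cref{sec:cones}, and put $\alpha_i = \rho_U \oplus L_{\chi_i}$. Let
\[
N = S^{\C} \times S^{\alpha_1} \times \cdots \times S^{\alpha_d},
\]
where $V$ acts trivially on $\C$. The tangent representation at every fixed point is isomorphic, as a real representation, to $\Omega_U = \C \oplus \alpha_1 \oplus \cdots \oplus \alpha_d$. We take $a = (0,0,\ldots,0)$ and $b = (0,\infty,\ldots,\infty)$, and define $M(U,d) = N'$. This is a connected manifold with fixed points, all of which have tangent representation $\Omega_U$.

\begin{prop}\label{prop:mblock}
The manifold $M(U,d)$ has type $d$ at $W$ if $U \le W$, and type $0$ at $W$ otherwise.
\end{prop}
\begin{proof}
Suppose that $U \not\le W$. By \Cref{lem:euler}, each $\alpha_i^W$ is non-zero. So $N^W$, like $N$, is a product of $d+1$ spheres of positive even dimension. The manifolds $N'$ and $(N')^W$ are obtained from these by adding a $1$-handle, and both are orientable over $\F_p$. Hence $b(N') = 2^{d+1} + 2 = b((N')^W)$.

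Suppose that $U \le W$. Then $N^W = S^{\C} \times \{0,\infty\}^d$, so $a$ and $b$ lie in different components of $N^W$. By \Cref{lem:handle} it is enough to show that $N^+$ has type $d$ at $W$.

The module $H_W^*(N)$ is free over $H_W^*$, with basis the square-free monomials in $u_{\C}, u_{\alpha_1},\ldots,u_{\alpha_d}$. The class $u_{\C}$ restricts to zero at both $a$ and $b$. The class $u_{\alpha_i}$ restricts to $e_U x_i$ at $a$, and to zero at $b$. Thus the difference of restrictions $a^* - b^* \colon H_W^*(N) \to H_W^*$ is of the form $H_W^* \otimes_{P_W} \phi$, where $\phi$ is a map from a free $P_W$-module to $P_W$ with image $I = (e_U x_1,\ldots,e_U x_d)$. The Mayer--Vietoris sequence for attaching an arc gives, up to shifts,
\[
0 \to H_W^* \otimes_{P_W} P_W/I \to H_W^*(N^+) \to H_W^* \otimes_{P_W} \ker \phi \to 0.
\]
In $P_W$ we have $e_U \ne 0$, and $x_1,\ldots,x_d$ are linearly independent. By \Cref{lem:algebra}(2), the space $N^+$ has type $d$ at $W$.
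\end{proof}

\begin{thm}\label{thm:manifold}
Let $\delta$ be an integer valued function on the subgroups of $V$. Suppose that $0 \le \delta(W) \le \rank(W)$ for all $W$, and that $\delta(U) \le \delta(W)$ whenever $U \le W$. Then there is a closed connected orientable smooth $V$-manifold $M$ with $\delta_M = \delta$.
\end{thm}
\begin{proof}
If $\delta = 0$, take a sphere with the trivial action. Otherwise, let $U_1,\ldots,U_n$ be the subgroups on which $\delta$ is positive. If $n = 1$, put $M_1 = M(U_1,\delta(U_1))$. If $n > 1$, put
\[
M_i = M(U_i,\delta(U_i)) \times S^{\beta_i}, \qquad \beta_i = \bigoplus_{j \ne i} \Omega_{U_j}.
\]
Each $M_i$ is connected and has a fixed set of positive dimension. The tangent representation at all its fixed points is $\bigoplus_j \Omega_{U_j}$. We can therefore form the equivariant connected sum $M$ of $M_1,\ldots,M_n$.

By \Cref{prop:mblock}, the manifold $M_i$ has type $\delta(U_i)$ at $W$ if $U_i \le W$, and type $0$ otherwise. By \Cref{lem:sum}, the type of $M$ at $W$ is
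\[
\max_{U \le W} \delta(U) = \delta(W). \qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
We end with some explicit actions. They do not depend on the results of \Cref{sec:restriction}. At the prime $2$ we use real representations, which makes the examples smaller. We then denote a one-dimensional representation by its Euler class in $H_V^1$.

\subsection{The Klein four group}
\begin{ex}\label{ex:klein}
Let $V = (\Z/2)^2$, so that $R = H_V^* = \F_2[s,t]$. Let
\[
X = S^{s \oplus t} \cup_{\{0,\infty\}} S^{t \oplus t}
\]
be the union of two representation spheres of dimension two, glued along their poles. In the Mayer--Vietoris sequence, the map
\[
\wH_V^*(S^{s \oplus t}) \oplus \wH_V^*(S^{t \oplus t}) \to \wH_V^*(S^0) = R
\]
sends the Thom classes to $st$ and $t^2$. Its kernel is free on one generator of degree $3$, and so
\[
H_V^*(X) \cong R \oplus \Sigma R/(st,t^2) \oplus \Sigma^3 R.
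\]
The class of $t$ in the middle summand is non-zero and is annihilated by $s$ and $t$. Thus $\depth H_V^*(X) = 0$.

Now let $W = \ker(t)$. Both $st$ and $t^2$ restrict to zero on $W$, so the same sequence shows that $H_W^*(X)$ is free of rank four over $\F_2[s]$. Thus
\[
\depth H_W^*(X) = 1 > 0 = \depth H_V^*(X),
\]
which contradicts \eqref{eq:BZ}.
\end{ex}

\begin{rem}
In this example the right hand term of the Gysin sequence \eqref{eq:gysin} is, up to a shift, $(s,t)/(st,t^2)$. This has depth zero, although the middle term is free. The extension does not split, and the socle class of $H_V^*(X)$ is the transfer of a class that is not torsion.
\end{rem}

\begin{rem}
The same computation applies to the torus $(S^1)^2$ with rational coefficients, on replacing $s$ and $t$ by the two coordinate characters. The union of the two resulting $4$-spheres has equivariant cohomology of depth zero, while its equivariant cohomology for the circle $\ker(t)$ is free.
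\end{rem}

\subsection{An action on the three-torus}
Depth can also drop by more than the corank of the subgroup, even for Cohen--Macaulay rings. The next example rests on the familiar fact that an ideal with three generators can have projective dimension greater than three; compare \cite{Bruns}.

\begin{ex}\label{ex:torus}
Let $V = (\Z/2)^5$, with $H_V^* = \F_2[x_1,x_2,y_1,y_2,t]$. Let $M$ be the product of the unit circles in the three representations
\[
x_1 \oplus x_2, \qquad y_1 \oplus y_2, \qquad (x_1+y_1+t) \oplus (x_2+y_2+t).
\]
Their Euler classes form a regular sequence, since the first two involve disjoint variables and the third is monic in $t$. Hence
\[
H_V^*(M) \cong H_V^*/\bigl(x_1x_2,\ y_1y_2,\ (x_1+y_1+t)(x_2+y_2+t)\bigr)
\]
is Cohen--Macaulay of depth $2$. Let $W = \ker(t)$. By \eqref{eq:gysin}, the module $H_W^*(M)$ contains
\[
\F_2[x_1,x_2,y_1,y_2]/(x_1x_2,\ y_1y_2,\ x_1y_2 + x_2y_1).
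\]
In this ring the non-zero class $x_1y_2 = x_2y_1$ is annihilated by all four variables. Therefore $\depth H_W^*(M) = 0$, and $\delta_M(W) = 4 > 3 = \delta_M(V)$.

The Borel construction of $M$ is aspherical. So this is also an example of a virtually abelian group with Cohen--Macaulay cohomology of dimension two, which has a subgroup of index two whose cohomology has depth zero.
\end{ex}

\subsection{Odd primes}
When $p$ is odd, a module of maximal depth is free over $P_V$ but need not be free over $H_V^*$. As a result, \Cref{lem:necessary} fails.

\begin{ex}\label{ex:odd}
Let $p$ be odd, and let $V = U \times C$, where $U$ has rank $d \ge 1$ and $C = \langle g \rangle$ has order $p$. Let $\chi_1,\ldots,\chi_d$ be a basis of $U^*$, and let
\[
h \colon S^1 \to \bigvee_i \Sigma S^{L_{\chi_i}}
\]
be the sum of the inclusions. In $U$-equivariant cohomology, $h$ induces the row $(x_1,\ldots,x_d)$, where $x_i = c(\chi_i)$.

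Let $Z_0$ be the unreduced suspension of the orbit $C$, based at a cone point, and let $Z = \Sigma Z_0$. Up to a shift, $\wH_C^*(Z)$ is the ideal of positive degree elements of $H_C^*$, which is free over $P_C$. Use the suspension coordinate to form the $C$-map $\theta = 1 - g \colon Z \to Z$. Since $g$ acts trivially on Borel cohomology, $\theta$ induces zero on $\wH_C^*(Z)$. On the other hand, $g$ acts on $\wH^*(Z) \cong \F_p^{p-1}$ by a single Jordan block, so there $\theta$ induces a map of rank $p-2 \ge 1$.

Let $X$ be the mapping cone of the $V$-map $h \wedge \theta$. By the K\"unneth theorem, $h \wedge \theta$ induces the zero map between free $P_V$-modules in $V$-equivariant cohomology. Hence $H_V^*(X)$ is free over $P_V$, and has the maximal depth $d+1$.

In $U$-equivariant cohomology, $h \wedge \theta$ induces the direct sum of a zero map and $p-2$ copies of $(x_1,\ldots,x_d)$. Its cokernel, which embeds in $H_U^*(X)$, therefore contains a non-zero class annihilated by $x_1,\ldots,x_d$. By \Cref{lem:algebra}(1) we conclude that $\depth H_U^*(X) = 0$.
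\end{ex}

\begin{thebibliography}{BHZ07}

\bibitem[All85]{Allday}
C.~Allday, \emph{A family of unusual torus group actions}, Group actions on manifolds (Boulder, 1983), Contemp. Math. 36, Amer. Math. Soc., 1985.

\bibitem[AFP14]{AFP}
C.~Allday, M.~Franz, and V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6567--6589.

\bibitem[AP93]{AP}
C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Stud. Adv. Math. 32, Cambridge University Press, 1993.

\bibitem[BHZ07]{BHZ}
D.~Bourguiba, S.~Hammouda, and S.~Zarati, \emph{Profondeur et cohomologie \'equivariante}, Afr. Diaspora J. Math. \textbf{4} (2007).

\bibitem[BZ97]{BZ97}
D.~Bourguiba and S.~Zarati, \emph{Depth and the Steenrod algebra}, with an appendix by J.~Lannes, Invent. Math. \textbf{128} (1997), 589--602.

\bibitem[BZ22]{BZ22}
D.~Bourguiba and S.~Zarati, \emph{Equivariant cohomology and depth}, preprint, 2022, arXiv:2210.12695.

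\bibitem[Bru76]{Bruns}
W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976), 429--439.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1993.

\bibitem[Duf81]{Duflot}
J.~Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. \textbf{56} (1981), 627--637.

\bibitem[FP08]{FranzPuppe}
M.~Franz and V.~Puppe, \emph{Freeness of equivariant cohomology and mutants of compactified representations}, Toric topology, Contemp. Math. 460, Amer. Math. Soc., 2008.

\bibitem[Not09]{Notbohm}
D.~Notbohm, \emph{Depth and homology decompositions}, preprint, 2009, arXiv:0905.4635.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. (2) \textbf{94} (1971), 549--602.

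\end{thebibliography}

\end{document}
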